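\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\title{Heisenberg Operators and the Complexity of Simple Modules for Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\tR}{\mathtt{R}}
\newcommand{\tA}{\mathtt{A}}
\newcommand{\emax}[1]{\tilde e_{#1}^{\max}}
\newcommand{\fmax}[1]{\tilde f_{#1}^{\max}}

\begin{document}

\begin{abstract}
We determine the complexity of every simple module for the Iwahori--Hecke algebra of a symmetric group over $\C$ at a root of unity of order $e\ge3$. A simple module in a block of weight $w$ has complexity $w$ or $w-1$. The smaller value occurs precisely when its partition is nonempty, has empty core, and has only normal nodes of residue $0$. The same formula holds for every simple module of a symmetric group in odd characteristic that lifts to the Hecke algebra.

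The main tool is a positivity theorem for the level one $q$-Fock space. We show that the matrix entries of the first Heisenberg operator in the Leclerc--Thibon canonical basis are, after normalization, sums of the quantum integers $[1],\ldots,[e]$. This rules out cancellation in the leading pole of the inverse graded Cartan matrix.
\end{abstract}

\maketitle

\section{Introduction}

This paper uses the Heisenberg algebra acting on $q$-Fock space to measure the growth of projective resolutions. Fock space carries two commuting actions \cite{KMS}. The first, of $U_q(\widehat{\mathfrak{sl}}_e)$, governs the branching rules and decomposition numbers of Hecke algebras \cite{LLT1,Ariki,BK}. The second, of a Heisenberg algebra, adds and removes ribbons, and is best known as the source of LLT polynomials \cite{LLT2,LT}. We will see that the second action also controls a homological invariant of Hecke algebra modules.

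Let $\xi\in\C$ be a primitive $e$th root of unity, and let $\He_n$ be the Iwahori--Hecke algebra of $S_n$ with parameter $\xi$. Its simple modules $D^\mu$ are indexed by the $e$-restricted partitions of $n$, and its blocks by an $e$-core and a weight $w$ \cite{Mathas}. If $Q_\bullet$ is a minimal projective resolution of a module $U$, the \emph{complexity} of $U$ is
\[\cx U:=\min\{c\in\N \mid \dim Q_i=O(i^{c-1})\}.\]
It equals the dimension of the support variety of $U$ \cite{NX}, and it is at most the weight of the block.

Our goal is to compute $\cx D^\mu$. For symmetric groups this is a long-standing problem (see \cite[\S6]{Hemmer2}), and answers are known for a few families. Hemmer and Nakano \cite{HN} treated the completely splittable modules, and Jiang \cite{Jiang} treated further modules, including ones labelled by two-part partitions. Lim and Tan \cite{LimTan} treated Rouquier blocks of abelian defect and all blocks of weight two. In weight two they found exactly one simple module of less than maximal complexity, which is $D^{(p+1,1^{p-1})}$ in their labelling. For Hecke algebras, Benson, Erdmann, and Mikaelian \cite{BEM} computed the cohomology ring. Nakano and Xiang \cite{NX} then developed support varieties and studied permutation modules, Young modules, and certain Specht modules.

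We call a restricted partition \emph{exceptional} if it is nonempty, its $e$-core is empty, and all of its normal nodes have residue $0$. Our main result is the following.

\begin{theorem}[Propositions \ref{upper} and \ref{lower}]\label{main}
Let $e\ge3$, and let $\mu$ be an $e$-restricted partition of weight $w$. Then
\[\cx D^\mu=\begin{cases}w-1,&\text{if $\mu$ is exceptional,}\\ w,&\text{otherwise.}\end{cases}\]
\end{theorem}

Exceptional partitions exist in every weight $w\ge2$; one is the hook $(e,1^{e(w-1)})$. For $e=w=3$ there are two, $(3,1^6)$ and $(3,3,2,1)$. In weight two there is only $(e,1^e)$, which corresponds to the module found by Lim and Tan.

The lower bound is the difficult part. We bound $\cx D^\mu$ by the order of a pole of the inverse graded Cartan matrix, and express that matrix through Heisenberg operators. The leading coefficient of the pole is then a sum over chains of partitions, evaluated at a root of unity, and we must show that it is not zero. This overall strategy is close to that of Drupieski, Nakano, and Parshall \cite{DNP}, who used Kazhdan--Lusztig positivity at a root of unity to find the support varieties of simple modules for small quantum groups.

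The positivity we need is of a different kind. Let $B_1$ be the operator that removes an $e$-ribbon with weight $t^{\mathrm{spin}}$, and let $\{L_\mu\}$ be the canonical basis of Leclerc and Thibon. Write
\begin{equation}\label{m-def}
B_1L_\mu=t^{e-1}\sum_\nu m_{\mu\nu}(t)\,L_\nu,\qquad [k]:=\frac{t^k-t^{-k}}{t-t^{-1}}.
\end{equation}

\begin{theorem}\label{positivity}
Each $m_{\mu\nu}$ is a nonnegative integer combination of $[1],\ldots,[e]$. If $\mu$ is restricted, then $[e]$ does not occur.
\end{theorem}

At $t_0:=\exp(\pi\sqrt{-1}/e)$ we have $[k]>0$ for $0<k<e$ and $[e]=0$. Every chain therefore contributes a nonnegative number, and it remains to find one chain that contributes a positive number. We do this with crystals and the abacus.

Theorem \ref{main} also has consequences in positive characteristic.

\begin{theorem}\label{symmetric}
Let $e=p$ be an odd prime, and let $D^\mu_p$ be the simple $\mathbb F_pS_n$-module labelled by the restricted partition $\mu$. If $\dim D^\mu_p=\dim D^\mu$, then $\cx D^\mu_p=\cx D^\mu$.
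\end{theorem}

There is no restriction on the weight here. The hypothesis holds throughout any block that satisfies James's conjecture, and so for all blocks with $w\le4$ and $w<p$ \cite{Richards,Fayers3,Fayers4}. It does not hold for all simple modules, even when $w<p$ \cite{Williamson}, and we do not treat those that fail it. We also make no claim for $e=2$, where the abacus argument of Section \ref{children} does not apply.

Section \ref{fock} gives preliminaries on partitions and Fock space. Section \ref{parabolic} proves some lemmas on parabolic Kazhdan--Lusztig bases, and Section \ref{positivity-section} uses them to prove Theorem \ref{positivity}. In Section \ref{children} we construct the chains. Theorem \ref{main} is proved in Section \ref{main-section}, and Theorem \ref{symmetric} in Section \ref{symmetric-section}.

\section{Fock Space and Heisenberg Operators}\label{fock}

In this section, we fix conventions and state the known results that we use. Throughout, $e\ge3$.

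\subsection{Partitions}

The \emph{abacus} of $\lambda$ has beads at the integers $\lambda_i-i$ and gaps elsewhere. We will sometimes translate all positions by a constant. A \emph{runner} is a congruence class modulo $e$, and it is \emph{flush} if all of its beads precede all of its gaps. Removing a ribbon moves a bead from $k+e$ to a gap at $k$. The \emph{spin} of the ribbon is the number of beads strictly between these positions. A partition is \emph{restricted} if no bead is immediately preceded by $e$ gaps, or equivalently if it has no removable ribbon of spin $0$.

There is a removable node at $p$ if $p$ is a bead and $p-1$ is a gap, and an addable node at $p$ if $p$ is a gap and $p-1$ is a bead. Before any translation, its residue is $p$ modulo $e$. List the removable and addable nodes of residue $i$ by decreasing position, as a word in $\tR$ and $\tA$. This is the \emph{$i$-signature}. Repeatedly deleting adjacent pairs $\tR\tA$ leaves a word $\tA^{\varphi_i}\tR^{\varepsilon_i}$, whose removable nodes are called \emph{normal}. The crystal operator $\tilde e_i$ removes the first normal node, and $\tilde f_i$ adds the last surviving addable node. Put $\emax i\mu=\tilde e_i^{\varepsilon_i(\mu)}\mu$ and $\fmax i\mu=\tilde f_i^{\varphi_i(\mu)}\mu$.

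The restricted partitions form the connected component of $\emptyset$ in this crystal \cite{MM}. The difference $\varphi_i-\varepsilon_i$ depends only on the core, and it equals $\delta_{i,0}$ for the empty core. Removing a node of residue $i$ changes the weight by $\varepsilon_i-\varphi_i-1$. So if $\mu$ has weight $w$, then
\begin{equation}\label{weight}
\emax i\mu\ \text{ and }\ \fmax i\mu\ \text{ have weight }\ w-\varepsilon_i(\mu)\varphi_i(\mu).
\end{equation}

The last node of a nonempty restricted partition is normal. Applied to hooks, this shows that
\begin{equation}\label{weight-one}
\text{if $\nu$ has empty core, weight $1$, and $\varepsilon_i(\nu)=0$ for all $i\ne0$, then $\nu=(e)$.}
\end{equation}
In particular, exceptional partitions have weight at least $2$. Let $\omega=(e,1^e)$. Its signatures are $\tA\tA\tR$ for $i=0$, $\tR\tA$ for $i=-1$, and empty otherwise. Thus $\omega$ is exceptional, and
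\begin{equation}\label{omega}
\text{there is no $i$ with }\varepsilon_i(\omega)=0<\varphi_i(\omega).
\end{equation}

\subsection{Fock space}

Let $\F$ be the $\Q(t)$-vector space with the partitions as an orthonormal basis, and put $v=-t$. Our $t$ is $-q^{-1}$ in the notation of \cite{LT}, and our $L_\mu$ is the vector called $G^-_\mu$ there.

\begin{itemize}
\item[(F1)] We have $L_\mu=\sum_\lambda n_{\lambda\mu}\lambda$ with $n_{\mu\mu}=1$. For $\lambda\ne\mu$, the polynomial $n_{\lambda\mu}$ lies in $t\N[t]$, and it vanishes unless $\lambda\lhd\mu$ and the two partitions have the same core. The $n_{\lambda\mu}$ are parabolic Kazhdan--Lusztig polynomials, described in Section \ref{parabolic} \cite{VV}, \cite[Theorem 5.17]{LT}, \cite{KT}.

\item[(F2)] There are operators $B_k$ $(k\ne0)$ with matrix entries in $\Z[t^{\pm1}]$, such that $B_{-k}$ is adjoint to $B_k$ and, for $k>0$,
\[[B_k,B_l]=\delta_{k,-l}\,k\gamma_k,\qquad \gamma_k=1+t^{2k}+\cdots+t^{2k(e-1)}.\]
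The $B_{-k}$ with $k>0$ commute with each other. The operator $B_k$ preserves cores and lowers the weight by $k$, and $B_1$ removes a ribbon with coefficient $t^{\mathrm{spin}}$ \cite{KMS}, \cite[\S\S6--7]{LT}.

\item[(F3)] If $\nu$ is restricted, then $L_{\nu+e\sigma}=s_\sigma(B_-)L_\nu$. Here $s_\sigma(B_-)$ is the Schur function with each power sum $p_k$ replaced by $B_{-k}$ \cite[\S6]{LT}.

\item[(F4)] The Chevalley generators $E_i,F_i$ commute with every $B_k$. The operator $E_i$ removes a node of residue $i$ with coefficient $v^{\#\tA-\#\tR}$, counting the later letters of the $i$-signature. The $L_\mu$ form an upper global basis \cite[\S7]{LT}. Hence $E_i^aL_\mu=0$ for $a>\varepsilon_i(\mu)$, while $E_i^{\varepsilon_i(\mu)}L_\mu$ is a nonzero multiple of $L_{\emax i\mu}$. The same holds for $F_i$, $\varphi_i$, and $\fmax i$ \cite[\S5]{Kashiwara}.

\item[(F5)] Let $\{P_\mu\}$ be the basis dual to $\{L_\mu\}$. The algebra $\He_n$ is graded, and its graded Cartan matrix is $c_{\mu\nu}(v)=(P_\mu,P_\nu)$, for $\mu,\nu$ restricted. These entries lie in $\delta_{\mu\nu}+v\N[v]$. This combines \cite{BK,HM} with the inversion formula of \cite[\S7]{LT}.
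\end{itemize}

\section{Parabolic Kazhdan--Lusztig Bases}\label{parabolic}

In this section, we set up the modules in which the $n_{\lambda\mu}$ are defined and compare their bases in different ranks. We follow \cite[\S2]{LT} and \cite{Soergel}.

\subsection{The modules}

Let $d\ge2$. Extend each $\bk\in\Z^d$ to a doubly infinite sequence by $k_{i+d}=k_i+e$, and call $\bk$ \emph{minimal} if this sequence is weakly increasing. The affine symmetric group acts on sequences, with $s_i$ exchanging positions $i$ and $i+1$ periodically. Each orbit contains one minimal sequence. The sum $k_1+\cdots+k_d$ and the multiset of residues of $k_1,\ldots,k_d$ are constant on orbits.

Let $\V_d$ be the free $\Z[t^{\pm1}]$-module with basis $\{u_\bk\}$. The affine Hecke algebra acts through its Kazhdan--Lusztig generators by
\[C_iu_\bk=\begin{cases}u_{s_i\bk}+t\,u_\bk,&k_i<k_{i+1},\\ 0,&k_i=k_{i+1},\\ u_{s_i\bk}+t^{-1}u_\bk,&k_i>k_{i+1}.\end{cases}\]
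The span of each orbit is an antispherical module. The bar involution inverts $t$, commutes with the $C_i$, and fixes $u_\bk$ for minimal $\bk$. The Kazhdan--Lusztig vector $K_\bk$ is the unique bar-invariant vector in $u_\bk+\sum_{\mathbf l}t\Z[t]u_{\mathbf l}$. The \emph{rotation} $\tau(k_1,\ldots,k_d)=(k_2,\ldots,k_d,k_1+e)$ commutes with bar and permutes the $K_\bk$.

Both $\overline{u_\bk}$ and $K_\bk$ involve only sequences below $\bk$ in the Bruhat order. One moves down in this order by exchanging entries $k_i>k_j$ with $i<j$. This gives the following \emph{closure property}. If $\mathbf m$ is minimal, then the span of the $u_\bk$ with $\bk\ge\mathbf m$ entrywise is stable under bar, and has the corresponding $K_\bk$ as a basis. The same holds for $\bk\le\mathbf m$.

Now cut $1,\ldots,d$ into consecutive \emph{segments}. Given sets of integers $X_1,\ldots,X_s$ whose sizes are those of the segments, put
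\[|X_1|\cdots|X_s\rangle=\sum_\bk t^{\mathrm{asc}(\bk)}u_\bk.\]
Here $\bk$ runs over the sequences that list $X_j$, in any order, in the $j$th segment, and $\mathrm{asc}$ counts the increasing pairs within segments. These vectors span the common $[2]$-eigenspace of the $C_i$ internal to the segments. A second basis of this space consists of the $K_\bk$ with $\bk$ strictly decreasing on each segment. We write these as
\[K[X_1|\cdots|X_s]=\sum n(X_1'|\cdots|X_s';\,X_1|\cdots|X_s)\,|X_1'|\cdots|X_s'\rangle.\]
For a partition $\lambda$ with at most $r$ parts, let $X(\lambda)=\{\lambda_i+r-i\mid 1\le i\le r\}$. The description promised in (F1) is $n_{\lambda\mu}=n(X(\lambda);X(\mu))$.

\subsection{Splitting and merging}

Write $X_{<k}$ and $X_{>k}$ for the numbers of elements of $X$ below and above $k$. Regarding one segment as two gives the \emph{splitting} formulas
\begin{equation}\label{split}
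|X\rangle=\sum_{k\in X}t^{X_{>k}}\,|\,k\,|\,X\setminus k\,\rangle=\sum_{k\in X}t^{X_{<k}}\,|\,X\setminus k\,|\,k\,\rangle.
\end{equation}
In the other direction, we have the \emph{merging} maps
\begin{equation}\label{merge}
|\,k\,|\,X\,\rangle\mapsto t^{-X_{<k}}|X\cup k\rangle,\qquad |\,X\,|\,k\,\rangle\mapsto t^{-X_{>k}}|X\cup k\rangle,
\end{equation}
where the right sides are $0$ if $k\in X$. Any other segments are left unchanged.

Call a map \emph{Lefschetz} if its matrix in the Kazhdan--Lusztig bases has entries in $\sum_{k\ge1}\N\,[k]$. Lefschetz maps commute with bar. They are closed under composition, by the Clebsch--Gordan rule.

\begin{lemma}\label{lefschetz}
Splitting, merging, and rotation by a whole segment are Lefschetz.
\end{lemma}

\begin{proof}
Splitting and rotation send Kazhdan--Lusztig vectors to Kazhdan--Lusztig vectors. For merging, let $W_I\subset W_J$ be the parabolic subgroups of the segments before and after. Let $C_I,C_J$ be the Kazhdan--Lusztig elements of their longest elements, and let $[W_I]$ be the balanced Poincar\'e polynomial, so that $C_JC_I=[W_I]C_J$. We have $C_Ju_\bk=0$ if some new segment has a repeated entry. Otherwise $C_Ju_\bk$ is the corresponding vector $|X_1|\cdots|X_s\rangle$ times $t^{-a}$, where $a$ counts the decreasing pairs within segments. The same holds for $C_I$. It follows that (\ref{merge}) is the map $x\mapsto C_Jx/[W_I]$.

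Let $y$ be longest in $W_Iy$. In the Hecke algebra, $C_JC_y/[W_I]$ is the class of the direct image of the intersection cohomology complex of a Schubert variety, under the projection between the partial affine flag varieties of types $I$ and $J$ \cite{KL}. This projection is a projective morphism. By the decomposition theorem and the relative hard Lefschetz theorem \cite{BBD}, the coefficient of each $C_z$ lies in $\sum_k\N\,[k]$. Finally, the quotient map from the Hecke algebra to an antispherical module sends each $C_z$ to a Kazhdan--Lusztig vector or to $0$ \cite[Proposition 3.4]{Soergel}.
\end{proof}

\subsection{Changing the rank}

The next lemma uses the recursion of Knop and Sahi \cite{KS}.

\begin{lemma}\label{recursion}
Fix $m\in\Z$ and $S\in\Z\cup\{\infty\}$. Let $\mathcal X\subset\V_d$ be spanned by the $u_\bk$ with $k_1,\ldots,k_d\ge m$ and $k_1+\cdots+k_d\le S$. Let $\psi$ be a linear map from $\mathcal X$ to a module with a bar involution, and suppose the following.
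\begin{enumerate}
\item[(a)] If $u_\bk\in\mathcal X$ and $k_1\le\cdots\le k_d<m+e$, then $\psi(u_\bk)$ is bar-invariant.
\item[(b)] There are operators $C_1',\ldots,C_{d-1}',\tau'$ commuting with bar such that $\psi C_i=C_i'\psi$, and such that $\psi\tau u_\bk=\tau'\psi u_\bk$ whenever $u_\bk,\tau u_\bk\in\mathcal X$.
\end{enumerate}
Then $\psi$ commutes with bar.
\end{lemma}

\begin{proof}
By the closure property, $\mathcal X$ is stable under bar. We prove $\psi(\overline{u_\bk})=\overline{\psi(u_\bk)}$ by induction, first on $k_1+\cdots+k_d$ and then on the number of inversions of $(k_1,\ldots,k_d)$. If $k_i>k_{i+1}$ for some $1\le i<d$, use $u_\bk=(C_i-t)u_{s_i\bk}$. If $k_1\le\cdots\le k_d$ and $k_d\ge m+e$, use $u_\bk=\tau u_{\bk'}$ with $\bk'=(k_d-e,k_1,\ldots,k_{d-1})$, noting that (b) applies to every term of $\overline{u_{\bk'}}$. In the remaining case $\bk$ is minimal, and (a) applies.
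\end{proof}

For a single segment, the following is a form of row and column removal \cite{CMT1}. Stability of this type also underlies Uglov's construction \cite{Uglov}.

\begin{lemma}\label{stability}
If $m$ is smaller than every element of every $X_j$ and $X_j'$, then
\[n(X_1'\cup m|X_2'|\cdots|X_s';\,X_1\cup m|X_2|\cdots|X_s)=n(X_1'|\cdots|X_s';\,X_1|\cdots|X_s).\]
For $s=1$, the same holds if $m$ is larger than every element of $X_1$ and $X_1'$.
\end{lemma}

\begin{proof}
In $\V_{d+1}$, let $\mathcal W$ be spanned by the $u_\bk$ with $k_1\ge m$ and $k_2,\ldots,k_{d+1}>m$. Let $\mathcal W'\subset\mathcal W$ be spanned by those with $k_1>m$ as well. Both are stable under bar. For $\bk\in\Z_{>m}^d$, define $\psi(u_\bk)=u_{(m,\bk)}\in\mathcal W/\mathcal W'$.

We apply Lemma \ref{recursion}, with $m+1$ in place of $m$ and $S=\infty$. In (a), the sequence $(m,\bk)$ is minimal. In (b), take $C_i'=C_{i+1}$ and $\tau'=\tau C_1$. The last operator preserves $\mathcal W'$, and
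\[\tau C_1u_{(m,\bk)}=u_{(m,\tau\bk)}+t\,u_{(\bk,\,m+e)}\equiv u_{(m,\tau\bk)}\pmod{\mathcal W'}.\]
So $\psi$ commutes with bar. Hence, modulo $\mathcal W'$,
\[K[m|X_1|\cdots|X_s]\equiv\sum n(X_1'|\cdots|X_s';\,X_1|\cdots|X_s)\,|\,m\,|X_1'|\cdots|X_s'\rangle.\]
Now merge the first two segments. By (\ref{merge}), no powers of $t$ appear in the displayed sum. Modulo $\mathcal W'$, the result is bar-invariant and congruent to $|X_1\cup m|X_2|\cdots|X_s\rangle$ modulo $t$. It therefore agrees with $K[X_1\cup m|X_2|\cdots|X_s]$ modulo $\mathcal W'$, which proves the first claim. The second follows from the symmetry $\bk\mapsto(-k_d,\ldots,-k_1)$.
\end{proof}

Next we show that an extra segment filled by a long interval has no effect. This is similar in spirit to Fayers's removal of a full runner \cite{FayersRunner}. All intervals below are intervals of integers.

\begin{lemma}\label{interval}
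Let $X$ be a set of $r\ge2$ nonnegative integers with sum less than $M$. Put $\Omega=[0,M)$ and $\Omega^+=[-e,M)$. Then
\[K[\Omega|X]=\sum_{X'}n(X';X)\,|\Omega|X'\rangle,\qquad K[\Omega^+|X]=\sum_{X'}n(X';X)\,|\Omega^+|X'\rangle.\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{recursion} with $m=0$, $S=M-1$, and $\psi(u_\bk)=|\Omega|k_1|\cdots|k_r\rangle$.

For (a), let $0\le k_1\le\cdots\le k_r<e$. By closure, every term of $K[\Omega|k_1|\cdots|k_r]$ has all of its entries in $[0,M)$, so its first segment is $\Omega$. The other entries are nonnegative, with the same sum and the same residues as $\bk$, so they are a rearrangement of $\bk$. A nontrivial rearrangement is higher in the Bruhat order and cannot occur. Thus $\psi(u_\bk)=K[\Omega|k_1|\cdots|k_r]$.

For (b), take $C_i'=C_{M+i}$. To define $\tau'$, split off the first entry of the first segment, merge the remainder with the following entry, and apply $\tau$. Since $k_1\in\Omega$, only one term survives the merging. By (\ref{split}) and (\ref{merge}), it is $|k_1|\Omega|k_2|\cdots|k_r\rangle$, with coefficient $1$. Applying $\tau$ gives $\psi(\tau u_\bk)$.

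So $\psi(K[X])$ is bar-invariant, and the first formula follows. By closure, each term of $K[\Omega^+|X]$ has first segment in $[-e,M)$ and second segment in $[0,M)$. Its first segment is therefore $\Omega^+$. The second formula now follows from the first by Lemma \ref{stability}, applied with $m=-1,\ldots,-e$ in turn.
\end{proof}

\section{Proof of Theorem \ref{positivity}}\label{positivity-section}

In this section, we factor $t^{1-e}B_1$ into Lefschetz maps. The idea is to move one entry out of the interval $\Omega$, and then to fill the hole with an entry arriving from the other side. These two moves are, in essence, the generators of the level-rank dual action of $\widehat{\mathfrak{sl}}_2$ in \cite{Uglov}.

\begin{proof}[Proof of Theorem \ref{positivity}]
Let $\mu$ be a partition of $n\ge e$. Choose $r\ge n$ and $M>\binom r2+n$. Let $\lambda$ be any partition of $n$, and write $X=X(\lambda)$, which has sum $\binom r2+n$.

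Let $\alpha$ split off the last entry of the first segment and merge it into the second segment. Then
\[\alpha\,|\Omega|X\rangle=\sum_{k\in\Omega\setminus X}t^{\,k-X_{<k}}\,|\,\Omega\setminus k\,|\,X\cup k\,\rangle.\]

Let $\iota\,|Y|Z\rangle=|Y\cup[-e,0)\,|\,Z\rangle$. We claim that $\iota$ sends each $K[Y|Z]$ occurring in $\alpha K[\Omega|X(\mu)]$ to $K[Y\cup[-e,0)\,|\,Z]$. By closure, $Y$ and $Z$ lie in $[0,M)$, and each term of $K[Y\cup[-e,0)\,|\,Z]$ has the form $|\Omega^+\setminus h\,|\,Z'\rangle$ with $Z'\subset[0,M)$ of size $r+1$. Comparing sums of entries gives
\[\binom r2+n+h=\sum_{z\in Z'}z\ge\binom{r+1}2,\]
so $h\ge r-n\ge0$. Every term is thus in the image of $\iota$, and the claim follows from Lemma \ref{stability}.

Let $\beta$ split off the last entry $k'$ of the second segment, apply $\tau^{-1}$, and merge the resulting entry $k'-e$ into the front of the first segment. Apply $\beta$ to $|\Omega^+\setminus k\,|\,X\cup k\rangle$. Since $k'-e$ always lies in $\Omega^+$, only $k'=k+e$ survives. Its coefficient is $t^{X_{<k+e}+1}\,t^{-(k+e)}$. Combining the three steps,
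\[\beta\iota\alpha\,|\Omega|X\rangle=t^{1-e}\sum_{k\ge0,\ k\notin X,\ k+e\in X}t^{\,X_{<k+e}-X_{<k}}\;|\,\Omega^+\,|\,(X\setminus(k+e))\cup k\,\rangle.\]
The exponent inside the sum is the spin, so this is the formula for $t^{1-e}B_1\lambda$. By Lemma \ref{interval},
\[\beta\iota\alpha\,K[\Omega|X(\mu)]=\sum_\nu m_{\mu\nu}\,K[\Omega^+|X(\nu)].\]
Lemma \ref{lefschetz} and the claim now give $m_{\mu\nu}\in\sum_k\N\,[k]$.

It remains to bound $k$. The $L_\nu$ form a basis of the $\Z[t]$-span of the partitions, and $B_1$ preserves this span. So $t^{e-1}m_{\mu\nu}\in\Z[t]$, which forces $k\le e$. If $\mu$ is restricted, it has no removable ribbon of spin $0$, so $B_1L_\mu\equiv0$ modulo $t$. This forces $k\le e-1$.
\end{proof}

Call $\nu$ a \emph{child} of $\mu$ if $m_{\mu\nu}\ne0$. A child has the same core as $\mu$ and weight one less.

\begin{corollary}\label{signs}
\leavevmode
\begin{enumerate}
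\item[(a)] We always have $m_{\mu\nu}(t_0)\ge0$. If $\mu$ is restricted and $\nu$ is a child of $\mu$, then $m_{\mu\nu}(t_0)>0$.
\item[(b)] Every partition $\mu$ of positive weight has a child. Every child is obtained by removing a ribbon from some $\lambda$ with $n_{\lambda\mu}\ne0$.
\item[(c)] Let $\mu$ be restricted, and suppose that $n_{\lambda\mu}$ has a nonzero linear term. If $\nu$ is obtained from $\lambda$ by removing a ribbon of spin $0$, then $\nu$ is a child of $\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate. When both sides of (\ref{m-def}) are expanded in partitions, all coefficients are nonnegative, so there is no cancellation. This gives (b). In (c), $B_1L_\mu$ is divisible by $t$, and $\nu$ occurs in $t^{-1}B_1L_\mu$ at $t=0$. Since the $L$-basis reduces to the basis of partitions at $t=0$, the vector $L_\nu$ occurs in $B_1L_\mu$.
\end{proof}

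\section{Restricted Children}\label{children}

In this section, we show that the restricted partitions are connected by enough children. We begin with two lemmas.

\begin{lemma}\label{strings}
Every child $\nu$ of $\mu$ has $\varepsilon_i(\nu)\le\varepsilon_i(\mu)$. The children of $\emax i\mu$ are the partitions $\emax i\nu$, where $\nu$ is a child of $\mu$ with $\varepsilon_i(\nu)=\varepsilon_i(\mu)$. The same statements hold for $\varphi_i$ and $\fmax i$.
\end{lemma}

\begin{proof}
Let $a$ be the largest value of $\varepsilon_i$ on a child of $\mu$. By (F4), $B_1E_i^aL_\mu=E_i^aB_1L_\mu\ne0$, so $a\le\varepsilon_i(\mu)$. For the second statement, apply $E_i^{\varepsilon_i(\mu)}$ to (\ref{m-def}). The proof for $F_i$ is the same.
\end{proof}

The next lemma is a special case of the formulas for moving one node in \cite{CMT2}. We include a short proof.

\begin{lemma}\label{flip}
Suppose that the $i$-signature of $\mu$ contains a consecutive subword $\tR^u\tA^u$ with $u\ge1$, running from position $x$ down to position $y$. Let $\lambda$ be obtained from $\mu$ by removing the node at $x$ and adding the node at $y$. Then $n_{\lambda\mu}\equiv t\pmod{t^2}$.
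\end{lemma}

\begin{proof}
The abaci of $\lambda$ and $\mu$ agree outside $[y-1,x]$. By Lemma \ref{stability}, we may assume that every position above $x$ is a gap and every position below $y-1$ is a bead. The whole $i$-signature of $\mu$ is then $\tR^u\tA^u$, so $E_iL_\mu=0$.

Identify the partitions that differ from $\mu$ only in nodes of residue $i$ with their $i$-signatures. Their span is a direct summand of $\F$ as an $E_i$-module, and it is the $2u$-th tensor power of the natural $U_v(\mathfrak{sl}_2)$-module. The component of $L_\mu$ in this summand has weight zero and is killed by $E_i$. Such vectors have a basis $\{c_\pi\}$ indexed by the noncrossing perfect matchings $\pi$, where $c_\pi$ has one factor $\tR\tA+t\,\tA\tR$ for each arc \cite{FK}.

Modulo $t$, the $c_\pi$ are the distinct Dyck words. So the component equals $\sum p_\pi c_\pi$ with $p_\pi\in\Z[[t]]$, where $p_\pi(0)=1$ for the fully nested matching and $p_\pi(0)=0$ otherwise. The word of $\lambda$ begins with $\tA$ and is not a Dyck word, so its coefficient in every $c_\pi$ is divisible by $t$. Its coefficient in the fully nested $c_\pi$ is $t$, and the result follows.
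\end{proof}

We will need the abacus of a partition $\mu$ for which $\emax j\mu$ is a core. Put $a=\varepsilon_j(\mu)$ and $c=\varphi_j(\mu)$, and suppose $a,c\ge1$. Then $\mu$ has weight $ac$, and it is obtained from the core by adding the last $a$ of its $a+c$ addable nodes of residue $j$. After translating positions so that the nodes of residue $j$ lie on runner $1$, the abacus of $\mu$ is as follows.
\begin{itemize}
\item[(A1)] Runner $0$ has beads at $0,e,\ldots,(c-1)e$ and at all positions $\le-(a+1)e$, and gaps elsewhere.
\item[(A2)] For $1\le r\le e-1$, runner $r$ is flush. If $g_r$ denotes its first gap, then $g_1=1$.
\end{itemize}
Exactly one runner is not flush, so $\mu$ determines $j$.

\begin{proposition}\label{child-exists}
Every restricted partition of positive weight, other than $\omega$, has a restricted child.
\end{proposition}

\begin{proof}
Let $\mu$ be a counterexample whose weight $w$ is minimal, and whose size is minimal for that weight. By Lemma \ref{strings}, applying any $\emax i$ or $\fmax i$ to a partition with no restricted child gives another such partition.

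Suppose $\varepsilon_j(\mu)>0$. Then $\emax j\mu$ is smaller than $\mu$, has weight at most $w$, and is not $\omega$ by (\ref{omega}). By minimality it is a core. So $\mu$ has the form (A1)--(A2), and $j$ is the only residue with $\varepsilon_j(\mu)>0$.

If $g_{r+1}>g_r+1$ for some $1\le r\le e-2$, then runner $r+1$ has a removable node and no addable node. This would be a normal node of another residue. Hence $g_{r+1}\le g_r+1$, and so $g_r\le r$. The only beads at nonnegative positions are therefore $0,e,\ldots,(c-1)e$.

Now consider the nodes on runner $0$. The removable ones are the beads above $g_{e-1}$, and the addable ones are the gaps below $g_{e-1}$. So the signature is $\tR^s\tA^{s'}$, and $s\le s'$ because there are no normal nodes on this runner. The positions $e,\ldots,(c-1)e$ are removable, and $0$ is removable unless $g_{e-1}=e-1$. There are three cases.

\emph{Case 1: $c=1$.} The top bead of $\mu$ is at $0$. By Corollary \ref{signs}(b) and (F1), $\mu$ has a child $\nu$, which has no beads at positive positions. Since $\nu$ has the same core as $\mu$, every negative position on its runner $1$ is then a bead. Thus $\nu$ is restricted, a contradiction.

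\emph{Case 2: $c\ge3$, or $c=2$ and $g_{e-1}<e-1$.} Here $x=(c-2)e$ is the second removable node on runner $0$. Let $y<0$ be the $(s-1)$th addable node. The signature from $x$ to $y$ is $\tR^{s-1}\tA^{s-1}$, so Lemma \ref{flip} applies. Let $\lambda$ be the partition it produces. In $\lambda$ the positions $x,\ldots,x+e-1$ are gaps and $x+e$ is a bead. Move this bead to $x$. By Corollary \ref{signs}(c), the result $\nu$ is a child of $\mu$.

The top bead of $\nu$ is $x$, and $0,e,\ldots,x$ are beads. We have changed only runners $0$ and $e-1$. Since $e\ge3$, every negative position on runner $1$ is still a bead. Any $e$ consecutive positions below $x$ therefore contain a bead, so $\nu$ is restricted, a contradiction.

\emph{Case 3: $c=2$ and $g_{e-1}=e-1$.} Now $g_r=r$ for all $r$, and $w=2a$. If $a=1$ then $\mu=\omega$, so $a\ge2$. The signature on runner $0$ is $\tR\tA^a$. Let $i$ be its residue, and put $\mu'=\fmax i\mu$. This has weight $w$ by (\ref{weight}), and it is obtained by filling the gaps $-2e,\ldots,-ae$ with beads from runner $e-1$. On runner $1$, the partition $\mu'$ has addable nodes at $e+1$ and $1$, and one removable node, at $1-e$. So $\emax j\mu'$ has weight $w-2>0$. It has no restricted child, and it is not $\omega$ by (\ref{omega}). This contradicts the minimality of $w$.
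\end{proof}

By Lemma \ref{strings}, a restricted child of an exceptional partition is exceptional. Since there are none of weight $1$, it follows that $\omega$ is the only exceptional partition of weight $2$. We also need to be able to avoid exceptional partitions.

\begin{proposition}\label{child-generic}
Let $\mu$ be restricted, of positive weight, and not exceptional. Then $\mu$ has a restricted child that is not exceptional.
\end{proposition}

\begin{proof}
If the core of $\mu$ is nonempty, any restricted child will do. Suppose it is empty. Choose $j\ne0$ with $a=\varepsilon_j(\mu)>0$, so that $\varphi_j(\mu)=a$ as well.

Suppose first that $\emax j\mu$ has positive weight. It is not $\omega$ by (\ref{omega}), so it has a restricted child. By Lemma \ref{strings}, $\mu$ has a restricted child with $\varepsilon_j=a>0$, which is not exceptional.

Otherwise $\mu$ has the form (A1)--(A2) with $c=a$. We claim that $\varepsilon_0(\mu)=0$. In the core of $\mu$, the first gap on runner $0$ is at $0$. Since the core is empty, the numbers $0,g_1,\ldots,g_{e-1}$ form an interval $[z,z+e)$. As $g_1=1$, we have $2-e\le z\le0$. The nodes of residue $0$ lie on the runner of $z$. If $z<0$, then the runners of $z-1$ and $z$ are flush, with first gaps $z+e-1$ and $z$, so there are no removable nodes of residue $0$. If $z=0$, the $0$-signature is $\tR^{a-1}\tA^a$. This proves the claim.

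By Lemma \ref{strings}, every child of $\mu$ has $\varepsilon_0=0$. An exceptional partition has a normal node, so it has $\varepsilon_0>0$. Hence the child given by Proposition \ref{child-exists} is not exceptional.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{main-section}

\subsection{The upper bound}

This part is routine. The exceptional case adapts the branching argument that Hemmer \cite{Hemmer1} used for Specht modules.

\begin{proposition}\label{upper}
Every module in a block of weight $w$ has complexity at most $w$. If $\mu$ is exceptional of weight $w$, then $\cx D^\mu\le w-1$.
\end{proposition}

\begin{proof}
Each block of $\He_e$ is simple or is a Brauer tree algebra \cite{Geck}, so its simple modules have bounded resolutions. Let $A$ be a finite dimensional $\C$-algebra and $U$ a module for $\He_e\otimes A$. For simple right modules $S$ and $T$, there is a spectral sequence
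\[\operatorname{Tor}^{\He_e}_i\bigl(S,\operatorname{Tor}^A_j(T,U)\bigr)\Longrightarrow\operatorname{Tor}^{\He_e\otimes A}_{i+j}(S\otimes T,U).\]
Each term on the left has dimension at most a constant times $\dim\operatorname{Tor}_j^A(T,U)$. Hence
\begin{equation}\label{plus-one}
\cx_{\He_e\otimes A}U\le1+\cx_AU.
\end{equation}

By a theorem of Du \cite[Theorem 2.7]{Du} (see also \cite[\S3]{NX}), restriction from $\He_{ew}$ to the parabolic subalgebra $\He_e^{\otimes w}$ is injective on Ext groups. By (\ref{plus-one}), every $\He_{ew}$-module therefore has complexity at most $w$. Every block of weight $w$ is derived equivalent to the block of $\He_{ew}$ with empty core \cite[\S7.2]{CR}. The largest growth rate of $\dim\operatorname{Hom}(U,U'[i])$, over bounded complexes $U$ and $U'$, is a derived invariant. This proves the first statement.

If $\mu$ is exceptional, the branching rule \cite{Brundan} shows that the restriction of $D^\mu$ to $\He_{ew-1}$ lies in the block obtained by removing a node of residue $0$. That block has weight $w-2$. Restriction to a parabolic subalgebra preserves projectives, so
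\[\cx D^\mu\le\cx_{\He_e^{\otimes w}}D^\mu\le1+\cx_{\He_e^{\otimes(w-1)}}D^\mu\le1+\cx_{\He_{ew-1}}D^\mu\le w-1.\qedhere\]
\end{proof}

\subsection{The lower bound}

Let $(c^{\mu\nu})$ be the inverse of the graded Cartan matrix $(c_{\mu\nu})$.

\begin{lemma}\label{poles}
The order of the pole of $c^{\mu\nu}$ at any point of the unit circle is at most $\cx D^\mu$.
\end{lemma}

\begin{proof}
By (F5), the basic algebra of $\He_n$ is nonnegatively graded and semisimple in degree $0$. In a minimal graded projective resolution of $D^\mu$, the $i$th term is therefore generated in degrees $\ge i$. Let $b_{i\nu}(v)\in v^i\N[v]$ be the graded multiplicity of the projective cover of $D^\nu$ in this term. Exactness gives $c^{\mu\nu}=\sum_i(-1)^ib_{i\nu}(v)$. If $\cx D^\mu=c$, then $b_{i\nu}(1)=O(i^{c-1})$, so $|c^{\mu\nu}(v)|=O((1-|v|)^{-c})$ for $|v|<1$.
\end{proof}

Let $V$ be the span of the $P_\nu$ with $\nu$ restricted. By (F3), the remaining $L_\lambda$ span $\sum_{k>0}B_{-k}\F$. So $V$ is the orthogonal complement of this sum, which is $\bigcap_{k>0}\ker B_k$. The operator
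\[\Pi=\prod_{k\ge1}\ \sum_{j\ge0}\frac{(-1)^j}{j!\,(k\gamma_k)^j}\,B_{-k}^jB_k^j\]
is the identity on $V$ and, by (F2), kills every $B_{-k}\F$ with $k>0$. It is thus the orthogonal projection onto $V$. For restricted $\mu$ and $\nu$ we have $(\Pi L_\mu,P_\nu)=\delta_{\mu\nu}$, and so
\begin{equation}\label{projection}
\Pi L_\mu=\sum_{\nu\ \mathrm{restricted}}c^{\mu\nu}P_\nu.
\end{equation}

\begin{proposition}\label{lower}
Let $\mu$ be restricted of weight $w$. Then $\cx D^\mu\ge w-1$ if $\mu$ is exceptional, and $\cx D^\mu\ge w$ otherwise.
\end{proposition}

\begin{proof}
Let $\kappa$ be the core of $\mu$, so that $L_\kappa=\kappa$. By (F3), the vectors $B_{-\rho_1}\cdots B_{-\rho_l}L_\nu$, with $\rho$ a partition and $\nu$ restricted, form a basis for the $\Q[t^{\pm1}]$-span of the partitions. Let $\theta$ be the functional that takes the coefficient of $B_{-1}^w\kappa$ in this basis. Each $\theta(P_\nu)$ is a Laurent polynomial. By Lemma \ref{poles} and (\ref{projection}), the pole of $\theta(\Pi L_\mu)$ at $t_0$ has order at most $\cx D^\mu$.

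The functional $\theta$ vanishes on $B_{-k}\F$ for $k\ge2$, so
\begin{equation}\label{theta}
\theta(\Pi L_\mu)=\sum_{j=0}^w\frac{(-1)^j}{j!\,\gamma_1^j}\;\theta\bigl(B_{-1}^jB_1^jL_\mu\bigr).
\end{equation}
Each numerator is a Laurent polynomial, and $\gamma_1$ has a simple zero at $t_0$.

Suppose that $\mu$ is not exceptional. The numerator for $j=w$ is the coefficient of $\kappa$ in $B_1^wL_\mu$, which is
\[t^{w(e-1)}\sum m_{\mu\nu_1}m_{\nu_1\nu_2}\cdots m_{\nu_{w-1}\kappa},\]
summed over all chains of children. By Corollary \ref{signs}(a), every summand is nonnegative at $t_0$. Proposition \ref{child-generic} gives a chain of restricted partitions, and its summand is positive. So (\ref{theta}) has a pole of order $w$.

Now suppose that $\mu$ is exceptional, so that $\kappa=\emptyset$ and $w\ge2$. By Lemma \ref{strings} and (\ref{weight-one}), every chain of $w-1$ children starting from $\mu$ ends at $(e)$. Since $L_{(e)}=B_{-1}\emptyset$ by (F3), there is a Laurent polynomial $g$ with
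\[B_1^{w-1}L_\mu=g\,B_{-1}\emptyset,\qquad B_1^wL_\mu=g\gamma_1\,\emptyset.\]
Proposition \ref{child-exists} gives a chain of restricted partitions from $\mu$ down to weight $2$, and Corollary \ref{signs}(b) extends it one more step. Every parent in this chain is restricted, so its summand is positive at $t_0$. As before, $g(t_0)\ne0$. The terms $j=w-1$ and $j=w$ of (\ref{theta}) add up to
\[\frac{(-1)^{w-1}g}{\gamma_1^{w-1}}\left(\frac1{(w-1)!}-\frac1{w!}\right),\]
which has a pole of order $w-1$ because $w\ge2$. The other terms have poles of order at most $w-2$.
\end{proof}

Together, Propositions \ref{upper} and \ref{lower} prove Theorem \ref{main}.

\begin{corollary}
A nonprojective simple module $D^\mu$ has a projective resolution of bounded dimension if and only if $\mu$ has weight $1$ or $\mu=(e,1^e)$.
\end{corollary}

\section{Symmetric Groups}\label{symmetric-section}

In this final section, we transfer Theorem \ref{main} to characteristic $p$.

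\begin{proof}[Proof of Theorem \ref{symmetric}]
Let $\mathcal O=\Z_p[\xi]$. The Hecke algebra over $\mathcal O$ reduces to $\mathbb F_pS_n$ modulo the maximal ideal, and it splits over the fraction field. Choose a lattice $U$ in the simple module labelled by $\mu$ over that field. Its reduction has $D^\mu_p$ as a composition factor \cite[Chapter 6]{Mathas}, and so equals $D^\mu_p$ by hypothesis. A minimal projective resolution of $U$ reduces to a minimal projective resolution of $D^\mu_p$. After extending scalars, it also gives a projective resolution of $D^\mu$. Hence $\cx D^\mu_p\ge\cx D^\mu$.

Conversely, a block of weight $w$ has defect groups of $p$-rank $w$, so its modules have complexity at most $w$. This settles the case where $\mu$ is not exceptional.

Suppose that $\mu$ is exceptional, so that $n=pw$. Complexity is the maximum of the complexities over elementary abelian $p$-subgroups \cite{AE}. Since $p$ is odd, such a subgroup of $S_{pw}$ either has rank less than $w$ or is generated by $w$ disjoint $p$-cycles. In the second case, $w-1$ of these cycles generate a subgroup conjugate into $S_{n-1}$. The restriction of $D^\mu_p$ to $S_{n-1}$ lies in a block of weight $w-2$, by the same branching rule as before. The argument for (\ref{plus-one}), with the group algebra of a $p$-cycle in place of $\He_e$, bounds the complexity over this subgroup by $1+(w-2)$. So $\cx D^\mu_p\le w-1$.
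\end{proof}

\begin{thebibliography}{99}
\bibitem{AE} J.~L. Alperin and L.~Evens, \emph{Representations, resolutions and Quillen's dimension theorem}, J. Pure Appl. Algebra 22 (1981).
\bibitem{Ariki} S.~Ariki, \emph{On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. 36 (1996).
\bibitem{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem{BEM} D.~Benson, K.~Erdmann, and A.~Mikaelian, \emph{Cohomology of Hecke algebras}, Homology Homotopy Appl. 12 (2010).
\bibitem{Brundan} J.~Brundan, \emph{Modular branching rules and the Mullineux map for Hecke algebras of type A}, Proc. London Math. Soc. 77 (1998).
\bibitem{BK} J.~Brundan and A.~Kleshchev, \emph{Graded decomposition numbers for cyclotomic Hecke algebras}, Adv. Math. 222 (2009).
\bibitem{CMT1} J.~Chuang, H.~Miyachi, and K.~M. Tan, \emph{Row and column removal in the $q$-deformed Fock space}, J. Algebra 254 (2002).
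\bibitem{CMT2} J.~Chuang, H.~Miyachi, and K.~M. Tan, \emph{Kleshchev's decomposition numbers and branching coefficients in the Fock space}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167 (2008).
\bibitem{DNP} C.~Drupieski, D.~Nakano, and B.~Parshall, \emph{Differentiating the Weyl generic dimension formula with applications to support varieties}, Adv. Math. 229 (2012).
\bibitem{Du} J.~Du, \emph{The Green correspondence for the representations of Hecke algebras of type $A_{r-1}$}, Trans. Amer. Math. Soc. 329 (1992).
\bibitem{FayersRunner} M.~Fayers, \emph{Another runner removal theorem for $v$-decomposition numbers of Iwahori--Hecke algebras and $q$-Schur algebras}, J. Algebra 310 (2007).
\bibitem{Fayers4} M.~Fayers, \emph{James's Conjecture holds for weight four blocks of Iwahori--Hecke algebras}, J. Algebra 317 (2007).
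\bibitem{Fayers3} M.~Fayers, \emph{Decomposition numbers for weight three blocks of symmetric groups and Iwahori--Hecke algebras}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{FK} I.~Frenkel and M.~Khovanov, \emph{Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J. 87 (1997).
\bibitem{Geck} M.~Geck, \emph{Brauer trees of Hecke algebras}, Comm. Algebra 20 (1992).
\bibitem{Hemmer1} D.~Hemmer, \emph{The complexity of certain Specht modules for the symmetric group}, J. Algebraic Combin. 30 (2009).
\bibitem{Hemmer2} D.~Hemmer, \emph{``Frobenius twists'' in the representation theory of the symmetric group}, arXiv:1204.1045.
\bibitem{HN} D.~Hemmer and D.~Nakano, \emph{Support varieties for modules over symmetric groups}, J. Algebra 254 (2002).
\bibitem{HM} J.~Hu and A.~Mathas, \emph{Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type A}, Adv. Math. 225 (2010).
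\bibitem{Jiang} Y.~Jiang, \emph{On the complexities of some simple modules of symmetric groups}, arXiv:1810.01144.
\bibitem{Kashiwara} M.~Kashiwara, \emph{Global crystal bases of quantum groups}, Duke Math. J. 69 (1993).
\bibitem{KMS} M.~Kashiwara, T.~Miwa, and E.~Stern, \emph{Decomposition of $q$-deformed Fock spaces}, Selecta Math. 1 (1995).
\bibitem{KT} M.~Kashiwara and T.~Tanisaki, \emph{Parabolic Kazhdan--Lusztig polynomials and Schubert varieties}, J. Algebra 249 (2002).
\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).
\bibitem{KS} F.~Knop and S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. 128 (1997).
\bibitem{LLT1} A.~Lascoux, B.~Leclerc, and J.-Y. Thibon, \emph{Hecke algebras at roots of unity and crystal bases of quantum affine algebras}, Comm. Math. Phys. 181 (1996).
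\bibitem{LLT2} A.~Lascoux, B.~Leclerc, and J.-Y. Thibon, \emph{Ribbon tableaux, Hall--Littlewood functions, quantum affine algebras, and unipotent varieties}, J. Math. Phys. 38 (1997).
\bibitem{LT} B.~Leclerc and J.-Y. Thibon, \emph{Littlewood--Richardson coefficients and Kazhdan--Lusztig polynomials}, Adv. Stud. Pure Math. 28 (2000); arXiv:math/9809122.
\bibitem{LimTan} K.~J. Lim and K.~M. Tan, \emph{The complexities of some simple modules of the symmetric groups}, arXiv:1108.1025.
\bibitem{Mathas} A.~Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series 15, Amer. Math. Soc., 1999.
\bibitem{MM} K.~Misra and T.~Miwa, \emph{Crystal base for the basic representation of $U_q(\widehat{\mathfrak{sl}}(n))$}, Comm. Math. Phys. 134 (1990).
\bibitem{NX} D.~Nakano and Z.~Xiang, \emph{Support varieties for Hecke algebras}, arXiv:1712.02755.
\bibitem{Richards} M.~Richards, \emph{Some decomposition numbers for Hecke algebras of general linear groups}, Math. Proc. Cambridge Philos. Soc. 119 (1996).
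\bibitem{Soergel} W.~Soergel, \emph{Kazhdan--Lusztig polynomials and a combinatoric for tilting modules}, Represent. Theory 1 (1997).
\bibitem{Uglov} D.~Uglov, \emph{Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan--Lusztig polynomials}, arXiv:math/9905196.
\bibitem{VV} M.~Varagnolo and E.~Vasserot, \emph{On the decomposition matrices of the quantized Schur algebra}, Duke Math. J. 100 (1999).
\bibitem{Williamson} G.~Williamson, \emph{Schubert calculus and torsion explosion}, J. Amer. Math. Soc. 30 (2017).
\end{thebibliography}

\end{document}
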